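\documentclass[pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Exact scaling law for the Rydberg tomography of a dense atomic cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dipole blockade makes the Rydberg excitation profile of a cold cloud wider than the cloud itself. Here we derive this broadening from the many-body Schr\"odinger equation of a frozen van der Waals gas, without any mean-field, local-density or thermalization assumption. We prove that at high density the profile is governed by a single universal function of time. For a three-dimensional Gaussian cloud the broadening factor is $1$ for short pulses and tends to $\sqrt5$ under a logarithmic average over long ones. For a uniform gas we obtain explicit upper and lower bounds, valid for arbitrarily long pulses, which establish the saturation exponent predicted by scaling theory. Furthermore, we show that the thermal state of a Gaussian cloud violates that scaling law: its excitation number is larger by a logarithmic factor, and its broadening factor diverges.
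\end{abstract}

\maketitle

An atom in a Rydberg state shifts its neighbours out of resonance with the excitation laser. This dipole blockade is a resource for quantum information processing \cite{Lukin,Saffman} and has been observed in disordered gases \cite{Tong,Singer,Heidemann} and in pairs of atoms \cite{Urban,Gaetan}. Valado {\it et al.} \cite{Valado} made it visible by scanning a focused laser across a cloud. They found a broadened excitation profile and a density-dependent excitation time. Profiles have since been imaged directly and fitted with superatom models \cite{Ferreira}. The accepted theory of the dense regime is a scaling law \cite{Heidemann,Weimer,Low}, which rests on superatom and mean-field arguments and on simulations of about $100$ atoms, where finite-size effects can alter the exponents \cite{Garttner}. Its application to trapped clouds assumes equilibration and the local density approximation \cite{Low}. Convergence of the dynamics for large systems has been proved for a lattice gas with perfect blockade \cite{Olmos}, but we know of no proof of the scaling law.

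Here we prove that law, both for the local dynamics of an inhomogeneous cloud and for a uniform gas at arbitrarily long times, and we show that it fails for a Gaussian cloud in thermal equilibrium. We consider frozen two-level atoms in $d=1,2$ or $3$ dimensions with the resonant Hamiltonian $H=D+V$ ($\hbar=1$),
\begin{equation}
D=\sum_i\frac{\Omega_i}{2}\sigma_i^x,\qquad V=\sum_{i<j}V_{ij}P_iP_j .
\end{equation}
The operator $P_i=\sigma_i^+\sigma_i^-$ projects on the Rydberg state, and $V_{ij}=C_6/r_{ij}^6>0$. All atoms start in the ground state, and $p_i(t)=\av{P_i}$. The positions form a Poisson process of density $n(\bm x)=n_0u(\bm x/\sigma)$, and $\Omega_i=\Omega_0v(\bm x_i/\sigma)$. The shape functions $u$ and $v$ take values in $[0,1]$ and are continuous almost everywhere, with $u$ integrable. We write $\E$ for the average over positions and $N_R=\E\sum_ip_i$.

Lengths and times are measured in units of
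\begin{equation}
\xi=\left(\frac{C_6^2}{n_0\Omega_0^2}\right)^{1/(12+d)},\qquad \tau=\frac{\xi^6}{C_6}.
\label{units}
\end{equation}
The remaining parameters are $N_b=n_0\xi^d\ge1$ and $K=\sigma/\xi$. In these units $C_6=1$, $n_0=N_b$ and $\Omega_0=N_b^{-1/2}$. By the dense limit we mean $N_b\to\infty$ and $K\to\infty$ at any relative rate, as happens when $n_0$ grows with everything else fixed. The letters $C$ and $c$ denote positive constants independent of $N_b$ and $K$.

Our first result concerns the mean number $\rho(\bm x,t)$ of excitations in the unit cube centred at $\bm x$. There is a function $F$, depending only on $d$, such that in the dense limit
\begin{equation}
\rho(K\bm y,t)\to\lambda^{\nu}F(\lambda^{\mu}t),\qquad \lambda=u(\bm y)v(\bm y)^2,
\label{lda}
\end{equation}
with $\nu=d/(12+d)$ and $\mu=6/(12+d)$. The convergence holds at every continuity point of $u$ and $v$, uniformly on bounded time intervals. It also holds in $L^1(d\bm y)$, so Eq.~(\ref{lda}) may be integrated over the cloud. The local density approximation is therefore exact in this limit.

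The second result holds for all pulse durations. Let a bar denote the average over any window $[t_1,t_1+T]$ with the weight $\chi(t)=(2/T)\sin^2[\pi(t-t_1)/T]$. For a uniformly filled and uniformly driven cube of side $\sigma$,
\begin{equation}
\frac{N_R(t)}{K^d}\le c_++o(1),\qquad \frac{\overline{N_R}}{K^d}\ge c_-(T)-o(1),
\label{bounds}
\end{equation}
where the errors vanish in the dense limit uniformly in $t$ and $t_1$. The constants are given by
\begin{gather}
c_+=\left[\frac{12(6-d)}{\pi^3d}\right]^{2\nu},\label{cplus}\\
\omega c_-+\left(\frac2e+\sqrt\omega+\frac{4\pi}{T}\right)\sqrt{c_-}=1,\label{cminus}
\end{gather}
with $\omega=\pi^{d/2}\Gamma(1-d/6)/\Gamma(1+d/2)$. For $d=1,2,3$ one has $c_+<1.11,\,0.93,\,0.69$ and $c_-(\infty)>0.11,\,0.066,\,0.040$. Since $1/N_b=\alpha^{2\nu}$ with $\alpha=\Omega_0/(C_6n_0^{6/d})$, the long-time average $f_R$ of the excited fraction in three dimensions obeys, in the dense limit,
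\begin{equation}
0.040\,\alpha^{2/5}\le f_R\le0.69\,\alpha^{2/5}.
\end{equation}
This proves the exponent predicted in Ref.~\cite{Weimer}, whose mean-field prefactor is $0.32$. The same bounds hold in every stationary state with $\av H\le0$, including the ground state.

The third result concerns a uniformly driven Gaussian cloud, $u=e^{-2|\bm y|^2}$, in $d=3$. With $L=\ln N_b$, every window of length $T\ge1$ gives
\begin{equation}
cK^3\le\overline{N_R}\le CK^3L
\label{trap}
\end{equation}
for large $N_b$ and $K$. The thermal (Gibbs) state with the energy of the initial state, $\av H=0$, has
\begin{equation}
cK^3L\le N_R^{\rm th}\le CK^3L,
\label{gibbs}
\end{equation}
and at least half of $N_R^{\rm th}$ lies beyond the radius $c\sigma\sqrt L$. Thermal equilibrium thus exceeds the law $N_R\propto K^3$ of Ref.~\cite{Low} by a diverging factor.

To derive Eq.~(\ref{lda}), we first keep only the atoms in the cube $B_R$ of side $R$ centred at $K\bm y$, and call $\rho_R$ the resulting mean count in $B_1$. We expand both evolution operators in powers of $D$, as was done to low order in Ref.~\cite{Stanojevic}. Each atom then has a history with $k_+$ ordered flip times on the forward branch and $k_-$ on the backward branch, with weight $(-i\Omega_i/2)^{k_+}(i\Omega_i/2)^{k_-}$. The two branches end in the same state, so $k=k_++k_-$ is even. The total absolute weight at order $k$ is $(\Omega_it)^k/k!$. The interaction contributes only a phase $\Theta$, in which atoms with $k=0$ do not appear. Averaging over the positions of the other atoms with the Mecke formula for Poisson processes \cite{Last} gives
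\begin{equation}
\rho_R=\sum_{m\ge1}\frac1{m!}\int d\zeta_1\cdots d\zeta_m\,A_m\,e^{-i\Theta_m}.
\label{series}
\end{equation}
Here $\zeta$ is the complex measure $n(\bm x)d\bm x$ times the weight of the histories with $k\ge2$, and $A_m\le m$ counts the atoms in $B_1$ that end up excited.

Two measures of total variation at most $Z$ give sums that differ by at most $(1+Z)e^Z\|\zeta-\zeta'\|$. The part of $\zeta$ with $k\ge4$ has total variation at most $R^dN_b^{-1}\cosh t$. The part with $k=2$ depends on the cloud only through $n\Omega^2$, which tends to $\lambda$ uniformly on $B_R$. Hence $\rho_R$ tends to a limit $F_R(\lambda,t)$, uniformly on bounded time intervals.

Next we show that distant atoms have little influence, however dense the gas is. For $t\le T_0$ and $R\ge1$ we claim that
\begin{equation}
|\rho_{2R}-\rho_R|\le C/R,
\label{local}
\end{equation}
with $C$ depending only on $T_0$ and $d$. We use two devices from the theory of lattice bosons, a cutoff on block occupations and an interaction picture for commuting terms \cite{Kuwahara,Rubiliani}. The light cone of Ref.~\cite{Rubiliani} does not cover our case, since it assumes a conserved particle number and a decay faster than $r^{-2d}$.

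Consider any group of atoms, with number operator $\hat N$ and $g^2=\sum_i\Omega_i^2$. The Cauchy-Schwarz inequality gives $\|\sum_i\Omega_i\sigma_i^-\phi\|\le g\|\hat N^{1/2}\phi\|$. Only the drive changes $\hat N$, so the norm $a_m$ of the component of the state with $\hat N\ge m$ obeys $\dot a_m\le(g\sqrt m/2)a_{m-1}$. Starting from $a_0=1$, we obtain
\begin{equation}
a_m^2\le(g^2t^2/4)^m/m!.
\label{tail}
\end{equation}
In particular $p_i\le\Omega_i^2t^2/4$, so Eq.~(\ref{local}) needs proof only for large $R$.

Put $M=\lceil10\ln R\rceil$ and divide space into cubic cells $q\in\mathbb Z^d$ of side $\ell=M^{1/4}$, with cell $0$ centred on $B_1$. A constant $\epsilon\le\min\{1,4/(eT_0)^2\}$ will be fixed below. Since $\Omega\le1$ and $n\Omega^2\le1$, each cell satisfies
\begin{equation}
\ln\E\, e^{g_q^2/\epsilon}=\int_qn\,(e^{\Omega^2/\epsilon}-1)\,d\bm x\le e^{1/\epsilon}M^{3/4}.
\end{equation}
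By Markov's inequality, $g_q^2\le\epsilon M$ in all cells meeting $B_{2R}$, except with probability $CR^{-6}$. The expected count in $B_1$ is at most $(t^2/4)\sum_{i\in B_1}\Omega_i^2$, which has a bounded second moment. The exceptional configurations therefore contribute at most $CR^{-3}$, and we discard them.

Undriven atoms are never excited, so we may compare two evolutions of the same atoms, one driven in $B_{2R}$ and one in $B_R$. For both, Eq.~(\ref{tail}) gives $a_m^2\le e^{-m}$ in every cell when $m\ge M$. Let $\Pi$ project on the states with $\hat N_q\le M$ for all $q$. Then $\|(1-\Pi)\psi\|$ and $\|\Pi H(1-\Pi)\psi\|$ are at most $CR^dMe^{-M/2}\le CM/R^2$. By Duhamel's formula, replacing $H$ with $\Pi H\Pi$ changes the state by at most $CM/R^2$. We also replace the count in $B_1$ by $A=\min(\hat N_{B_1},M)$, at a cost of at most $e^{-M}$. The total error is at most $CM^2/R^2$.

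The truncated space is a tensor product over cells. We pass to the interaction picture with respect to all terms of $V$ within a cell or between touching cells. These terms commute with one another, with $A$ and with the rest of $V$. The drive of a cell then acts only on that cell and its neighbours, and has norm at most $g_q\sqrt M\le\sqrt\epsilon M$. The interaction between cells at distance $k\ge2$ in the maximum norm is bounded by $M^2[(k-1)\ell]^{-6}\le3^6\sqrt M(1+k)^{-6}$. If $h_Y(t)$ is the term acting on a set $Y$ of cells, we thus have
\begin{equation}
\sum_{Y\ni q,q'}\|h_Y(t)\|\le\frac{J}{(1+|q-q'|)^6},
\label{J}
\end{equation}
where $J=C_d(\sqrt\epsilon M+\sqrt M)$ and $C_d$ depends only on $d$. Under condition (\ref{J}), the Lieb-Robinson bound (Theorem 3.1 of Ref.~\cite{NSY}) states that for $A$ acting on cell $0$ and $O$ on a set $Y\not\ni0$,
\begin{equation}
\|[A(t),O]\|\le2\|A\|\|O\|e^{\gamma JT_0}\sum_{q\in Y}(1+|q|)^{-6}.
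\end{equation}
Here $A(t)$ is evolved over any interval of length at most $T_0$, and $\gamma$ depends only on $d$.

We now fix $\epsilon$ so that $10\gamma C_dT_0\sqrt\epsilon\le1/2$, which gives $e^{\gamma JT_0}\le CR$. The two evolutions differ only by drive terms supported at $|q|\ge R/(2\ell)-2$. Duhamel's formula then bounds the difference in $\av A$ by $CM^2R(\ell/R)^{6-d}\le C/R$, which proves Eq.~(\ref{local}).

Summing Eq.~(\ref{local}) over $R,2R,4R,\dots$ gives $|\rho-\rho_R|\le2C/R$. Hence $\rho(K\bm y,t)$ tends to $F(\lambda,t)=\lim_{j\to\infty}F_{2^j}(\lambda,t)$. Moreover, $\rho(K\bm y,t)$ is bounded by $t^2/4$ times the average of $uv^2$ over a cube of side $1/K$. This bound converges in $L^1$, so dominated convergence yields the $L^1$ statement. Now take a uniformly driven cube of density $\lambda n_0$, for which $N_R/K^d\to F(\lambda,t)$. Using $\lambda n_0$ instead of $n_0$ in Eq.~(\ref{units}) describes the same system with $K^d$ replaced by $\lambda^\nu K^d$ and $t$ by $\lambda^\mu t$. Thus $F(\lambda,t)=\lambda^\nu F(1,\lambda^\mu t)$, which is Eq.~(\ref{lda}).

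The upper bound in Eq.~(\ref{bounds}) follows from energy conservation. Since $|\av{\sigma_i^x}|\le2\sqrt{p_i}$, every state with $\av H\le0$ satisfies
\begin{equation}
\av V\le\sum_i\Omega_i\sqrt{p_i}.
\label{energy}
\end{equation}
For the uniform cube this gives $\E\av V\le K^d\sqrt\varrho$, where $\varrho=N_R/K^d$. To bound $V$ from below we write $r^{-6}=\frac12\int_0^\infty s^2e^{-sr^2}ds$, a standard device for Riesz energies (see Ref.~\cite{Hardin} for refined bounds). For $m$ excited atoms in the cube, with the terms $i=j$ included,
\begin{align}
\sum_{i,j}e^{-sr_{ij}^2}&=\Big(\frac{4s}\pi\Big)^{d/2}\!\int\!\Big(\sum_ie^{-2s|\bm x-\bm x_i|^2}\Big)^2d\bm x\nonumber\\
&\ge\theta\,m^2K^{-d}(\pi/s)^{d/2}.
\end{align}
The second line is the Cauchy-Schwarz inequality on the concentric cube of side $K+2\sqrt K$, with $\theta=\mathrm{erf}(\sqrt{2sK})^{2d}(1+2/\sqrt K)^{-d}$. We subtract the $m$ diagonal terms, average, and use $\E\av{m^2}\ge N_R^2$. As the remaining sum is nonnegative,
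\begin{equation}
1\ge\frac{\sqrt\varrho}4\int_0^\infty s^2\big[\theta\varrho(\pi/s)^{d/2}-1\big]_+ds,
\end{equation}
where $[\,\cdot\,]_+$ is the positive part. The right-hand side increases with $\varrho$. For fixed $\varrho$ and $K\to\infty$ it tends to $\pi^3d\,\varrho^{1/2+6/d}/[12(6-d)]$, which gives Eq.~(\ref{cplus}).

Energy conservation alone gives no lower bound, because the unexcited state has the correct energy. We use instead an inequality for each atom, valid for any positions and any initial state. Define
\begin{gather}
U_i=\sum_{j\ne i}V_{ij}P_j,\qquad w_{ij}=1-e^{-V_{ij}},\nonumber\\
G_i=e^{-U_i}=\prod_{j\ne i}(1-w_{ij}P_j).
\end{gather}
Let $G_{ij}$ be the same product without the factor $j$, and let $W_i=\sum_{j\ne i}\Omega_j^2w_{ij}$. The operator $X_i=\sigma_i^-G_i$ satisfies
\begin{align}
[X_i,H]&=\frac{\Omega_i}2(1-2P_i)G_i+\big(U_iG_i+[G_i,D]\big)\sigma_i^-,\nonumber\\
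[G_i,D]&=\sum_{j\ne i}\frac{\Omega_j}2w_{ij}G_{ij}(\sigma_j^--\sigma_j^+).
\end{align}
The factor $G_i$ removes the singularity of the potential, since $\|U_iG_i\|\le1/e$. To bound the commutator, put $G_i'=\sum_{j\ne i}w_{ij}P_jG_{ij}$. In each configuration, $G_i$ and $G_i'$ are the probabilities of zero and of exactly one success in independent trials with probabilities $w_{ij}P_j$. Hence $G_i+G_i'\le1$. Also $G_{ij}(1-P_j)\le G_i$, so in any state
\begin{align}
|\av{[G_i,D]}|&\le\sum_{j\ne i}\Omega_jw_{ij}\sqrt{\av{G_{ij}(1-P_j)}\av{G_{ij}P_j}}\nonumber\\
&\le\sqrt{W_i\av{G_i}\av{G_i'}}\le\sqrt{W_i}/2 .
\end{align}
The commutator is anti-Hermitian, so this bounds its norm. Using $0\le1-G_i\le\sum_{j\ne i}w_{ij}P_j$, we arrive at
\begin{align}
\Big|2i\frac{d\av{X_i}}{dt}-\Omega_i\Big|\le{}&\Omega_i\Big(2p_i+\sum_{j\ne i}w_{ij}p_j\Big)\nonumber\\
&+\Big(\frac2e+\sqrt{W_i}\Big)\sqrt{p_i}.
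\label{eom}
\end{align}
We average with the weight $\chi$ and integrate the derivative by parts. Since $|\av{X_i}|\le\sqrt{p_i}$ and $\int(\dot\chi^2/\chi)\,dt=4\pi^2/T^2$,
\begin{equation}
\Omega_i\Big(1-2\bar p_i-\sum_{j\ne i}w_{ij}\bar p_j\Big)\le\Big(\frac2e+\sqrt{W_i}+\frac{4\pi}T\Big)\sqrt{\bar p_i}.
\label{atom}
\end{equation}

For a uniform drive we multiply Eq.~(\ref{atom}) by $\Omega_0$, sum over $i$ and average over positions. The double sum becomes $\E\sum_jW_j\bar p_j$. For an atom at a given point, $W_j$ has mean at most $\int(1-e^{-|\bm x|^{-6}})d\bm x=\omega$ and $k$th cumulant at most $\omega N_b^{1-k}$. Its fourth central moment is therefore at most $C/N_b^2$. Write $\Lambda=K^d\int u$ and use $W_j\bar p_j\le(\omega+\delta)\bar p_j+[W_j-\omega-\delta]_+$. This gives
\begin{equation}
\E\sum_jW_j\bar p_j\le(\omega+\delta)\overline{N_R}+\frac{C\Lambda}{\delta^3N_b}.
\end{equation}
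We choose $\delta=N_b^{-1/4}$ and apply the Cauchy-Schwarz inequality to the right-hand side of the summed Eq.~(\ref{atom}). With $\bar\varrho=\overline{N_R}/\Lambda$, the result is
\begin{equation}
1-o(1)\le[\omega+o(1)]\bar\varrho+\Big(\frac2e+\sqrt\omega+\frac{4\pi}T\Big)\sqrt{\bar\varrho}.
\end{equation}
This proves the lower bounds in Eqs.~(\ref{bounds}) and (\ref{trap}). In a stationary state one may take $T=\infty$.

We can now determine the width of the profile. Equations (\ref{lda}) and (\ref{bounds}) imply $F\le c_+$ and $\bar F\ge c_-(T)$ on every window. For $t\le1$, inserting $p_j\le\Omega_j^2t^2/4$ in Eq.~(\ref{eom}) gives $\sqrt{p_i}\ge|\av{X_i}|\ge(\Omega_it/2)[1-Ct(1+W_i)]$, so that $F(t)=t^2/4+O(t^3)$. Short pulses thus reproduce $\lambda$ without broadening. The window-averaged profile lies between $c_-(\lambda^\mu T)\lambda^\nu$ and $c_+\lambda^\nu$.

The constants disappear if the pulse durations are spread logarithmically over $[1,t_*]$. Write $\{f\}=(\ln t_*)^{-1}\int_1^{t_*}f\,dt/t$. Since $\chi\le2/T$, each interval $[2^j,2^{j+1}]$ contributes at least $c_-(1)/4$ to $\int F\,dt/t$. Hence $\{F\}\ge c$ for $t_*\ge2$. Rescaling the time by $\lambda^\mu$ only shifts the ends of the integral, and changes $\{F\}$ by at most $c_+\mu|\ln\lambda|/\ln t_*$. It follows that
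\begin{equation}
\frac{\{\lambda^\nu F(\lambda^\mu t)\}}{\{F\}}=\lambda^\nu\left[1+O\!\left(\frac{|\ln\lambda|}{\ln t_*}\right)\right].
\label{log}
\end{equation}
For a uniformly driven Gaussian cloud, taking the dense limit and then $t_*\to\infty$ therefore gives an exactly Gaussian profile of width
\begin{equation}
\sigma_{\rm Ryd}=\sigma\sqrt{1+12/d}.
\end{equation}
The broadening factors are $\sqrt{13}$, $\sqrt7$ and $\sqrt5$ for $d=1,2,3$.

The same conclusion holds for the scanning method of Ref.~\cite{Valado}. Let a beam with $\Omega^2=\Omega_0^2e^{-2[(x-x_b)^2+y^2]/w_0^2}$ cross a three-dimensional Gaussian cloud, with $w_0/\sigma$ and $x_b/\sigma$ fixed. Completing the square shows that $uv^2$ is a translate of its form $\lambda_0$ at $x_b=0$, multiplied by $\kappa=e^{-2x_b^2/(\sigma^2+w_0^2)}$. The direct ionization signal is proportional to $\kappa$, whereas Eq.~(\ref{lda}) gives
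\begin{equation}
N_R/K^3\to\kappa^{1/5}\Phi(\kappa^{2/5}t),
\label{scan}
\end{equation}
with $\Phi(t)=\int\lambda_0^{1/5}F(\lambda_0^{2/5}t)\,d\bm y$. The function $\Phi$ is bounded, and $\{\Phi\}\ge c$ for large $t_*$ by Eq.~(\ref{log}). The preceding argument thus applies to $\Phi$ as well. The averaged Rydberg scan is $\sqrt5$ times wider than the ionization scan for every ratio $w_0/\sigma$. Equation (\ref{scan}) also shows that the excitation curves at all beam positions collapse exactly. The required time factor is $\kappa^{2/5}$, in place of the square root used in Ref.~\cite{Valado}, and the signal must be rescaled too.

Finally, we turn to the uniformly driven Gaussian cloud of Eqs.~(\ref{trap}) and (\ref{gibbs}). For any division of space into cubes of side $h$,
\begin{equation}
V\ge\frac1{54h^6}\sum_q\hat N_q(\hat N_q-1).
\label{cells}
\end{equation}
Take $h=1$ and any state with $\av H\le0$. Put $m_q=\E\av{\hat N_q}$ and $\lambda_q=\int_qn\Omega_0^2\,d\bm x\le1$. Equation (\ref{energy}) gives $\E\av V\le\sum_q\sqrt{\lambda_qm_q}$. Since $\sqrt m\le C+[m^2-m]_+/108$, this is at most $C\sum_q\sqrt{\lambda_q}+\E\av V/2$. Hence $\E\av V\le CK^3$.

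Now take $h=a^{1/3}$ with $a\ge1$. At most $Ca^2K^3$ cubes meet the ball $|\bm x|\le aK$, and $\hat N_q\le1+\hat N_q(\hat N_q-1)/2$. Equation (\ref{cells}) then yields
\begin{equation}
N_R(|\bm x|\le aK)\le Ca^2K^3 .
\label{ball}
\end{equation}
On average at most $CK^3$ atoms lie beyond $K\sqrt L$. Setting $a=\sqrt L$ proves the upper bounds in Eqs.~(\ref{trap}) and (\ref{gibbs}).

For the thermal lower bound we construct a state of negative energy and large entropy. Fix a large number $b$. We place unit cubes on a cubic lattice of spacing $b$ in the core $|\bm x|\le K$, and on a lattice of spacing $b^2L^{1/6}$ in the halo $2K\le|\bm x|\le K\sqrt L/2$. Their numbers are of order $K^3/b^3$ and $K^3L/b^6$. Their mean atom numbers are at least $N_b/10$ and $N_b^{1/2-o(1)}$, respectively. We keep the cubes that contain at least half their mean atom number. Each cube is rejected with uniformly vanishing probability. By Markov's inequality, at least half of each family is therefore kept with probability tending to one.

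In each kept core cube we prepare $(|0\rangle-|1\rangle)/\sqrt2$, where $|1\rangle$ is the symmetric single excitation. Its drive energy is below $-1/10$. In each kept halo cube we excite one atom chosen uniformly at random, which costs no drive energy and carries an entropy of at least $L/3$. All other atoms are unexcited. No cube holds two excitations, so the interaction energy is at most $CK^3/b^9$ within the core, $CK^3/b^{18}$ within the halo, and $C$ between them, with $C$ independent of $b$. For large fixed $b$ the total energy is negative in the dense limit, and the entropy is at least $cK^3L^2$.

Because $\mathrm{Tr}\,H>0$, the Gibbs state of zero energy has positive temperature. It therefore maximizes the entropy $S$ among all states with $\av H\le0$, and $\E S\ge cK^3L^2$. On the other hand, subadditivity of the entropy gives
\begin{equation}
S\le\sum_ip_i(1-\ln p_i)\le\sum_i\big(Lp_i+N_b^{-1}\big).
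\end{equation}
Thus $cK^3L^2\le LN_R^{\rm th}+CK^3$, which completes the proof of Eq.~(\ref{gibbs}). By Eq.~(\ref{ball}), a ball whose radius is a small multiple of $K\sqrt L$ holds less than half of these excitations, as claimed. Physically, the energy released by the drive in the core pays for a wide halo of disordered excitations. Comparison with Eq.~(\ref{lda}) shows that a dense cloud does not reach this state within any fixed multiple of $\tau$. The tomographic width therefore distinguishes local saturation from global equilibrium.

These results are asymptotic and assume coherent excitation with an isotropic interaction. The experiment of Ref.~\cite{Valado} had about ten atoms per blockade sphere and a beam waist below the blockade radius, so we do not attempt a fit. Its density exponent of $0.43$ lies between the short-pulse value $1$ and the saturated values $\nu$. We have not proved that $F(t)$ converges as $t\to\infty$, which is why the exact width is stated for an average over pulse durations.

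In summary, we have proved that the Rydberg profile of a dense cloud follows a universal local scaling law, and we have derived its broadening factor and time scale. We have also established the saturation exponent of a uniform gas for arbitrarily long pulses, and shown that a Gaussian cloud in thermal equilibrium departs from the scaling law by a factor of order $\ln N_b$.

\end{document}
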